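\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thmintro}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{eg}[thm]{Example}
\newtheorem{qn}[thm]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\AGL}{AGL}
\newcommand{\F}{\mathbb F}
\newcommand{\Fq}{\F_q}
\newcommand{\bP}{\mathbb P}
\newcommand{\Ql}{\mathbb Q_\ell}
\newcommand{\lra}{\longrightarrow}
\newcommand{\xyx}{X\times_Y X}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}

\begin{document}
\title[Thresholds for exceptional covers]{Thresholds for injectivity,
surjectivity and exceptionality of covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

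\begin{abstract}
Let $f\colon X\lra Y$ be a separable morphism of degree $n$ between smooth
curves over $\Fq$, with $X$ of genus $g$.  We prove that injectivity on
rational points, surjectivity on rational points, and exceptionality are
equivalent once $\sqrt q\ge 2n^2+6ng$.  This replaces a bound
$n!(3g+3n)$ of Guralnick, Tucker and Zieve.  We show that the new bound is
optimal up to a factor of $9$, for infinitely many genera in each of
infinitely many degrees.  When the monodromy group is solvable, surjectivity
implies exceptionality under a bound linear in $n+g$, while injectivity does
not.  Finally, we disprove the conjectured higher-dimensional analog, in
which the genus is replaced by Betti numbers.
\end{abstract}

\maketitle

\section{Introduction}

Consider a finite, generically \'etale morphism $f\colon X\lra Y$ of degree
$n$ between normal, geometrically irreducible varieties over $\Fq$.  One says
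that $f$ is \emph{exceptional} when no geometric component of $\xyx$, apart
from the diagonal, is defined over $\Fq$.  By a theorem of Lenstra
\cite[Prop.~4.4]{GTZ}, an exceptional cover induces a bijection
$X(\Fq)\to Y(\Fq)$.

Guralnick, Tucker and Zieve \cite[Thm.~2]{GTZ} proved two converses for
curves.  Writing $g_X$ for the genus of $X$, they showed that $f$ is
exceptional if it is injective on rational points and
\begin{equation}\label{old inj}
\sqrt q>2n^2+4ng_X,
\end{equation}
or if it is surjective on rational points and
\begin{equation}\label{old surj}
\sqrt q>n!\,(3g_X+3n).
\end{equation}
They left open whether $n!$ can be replaced by a polynomial in $n$.  Our first
result shows that it can.

\begin{thmintro}\label{main}
Let $X$ be a curve, and suppose that
\[
\sqrt q\ge 2n^2+6n(g_X-g_Y).
\]
If $f$ is surjective or injective on rational points, then $f$ is exceptional,
and so is bijective on rational points.
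\end{thmintro}

One might hope for a still smaller bound, since $X$ and $Y$ both have roughly
$q$ points as soon as $\sqrt q$ is large compared with $g_X$.  In fact the
product $ng_X$ cannot be avoided.

\begin{thmintro}\label{sharp}
Let $n>2$ be a prime power, and let $q=n^{4m}$ with $m\ge1$.  In each of the
following cases there is a cover of curves $X\to Y$ over\/ $\Fq$, of degree $n$
and with solvable monodromy group, which is injective but not surjective on
rational points.
\begin{enumerate}
\item $n$ is even and
\[
g_X=n^{2m-1}+\frac{(n-2)(n^{2m-2}-1)}{2(n-1)}.
\]
In this case $\sqrt q>(n-\frac12)g_X$.
\item $n$ is odd and $\sqrt q=d(g_X+1)+1$, where $d$ is any prescribed odd
divisor of $n-1$.
\end{enumerate}
\end{thmintro}

The covers in (1) satisfy $n^2\le\sqrt q$ and $ng_X<\frac98\sqrt q$.  Hence the
bound in Theorem~\ref{main} cannot be divided by $9$, and the bound
\eqref{old inj} cannot be divided by $7$.  This is so when $g_X=n$, which is
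the case $m=1$, and also when $n$ is fixed and $g_X\to\infty$.  Taking $n$ to
be an odd power of $p$ and $d=(n-1)/(p-1)$ in (2), we see that the order of
magnitude $n(n+g_X)$ is attained in every fixed characteristic $p$.

The examples lead us to look more closely at solvable covers, for which both
implications can be improved.

\begin{thmintro}\label{solv}
Let $X$ be a curve, and suppose that $f$ has solvable monodromy group.  Then
$f$ is exceptional in each of the following cases.
\begin{enumerate}
\item $f$ is injective on rational points and $\sqrt q\ge 2ng_X+2n+2$.
\item $f$ is surjective on rational points and $\sqrt q\ge 4g_X+2n+2$.
\end{enumerate}
\end{thmintro}

In neither part can the coefficient of $g_X$ be divided by a constant greater
than $2$, by Theorem~\ref{sharp} and Example~\ref{surj eg}.  So for solvable
covers the two implications really have thresholds of different orders.
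However, it is \emph{injectivity} that needs the larger field, which is the
reverse of what \eqref{old inj} and \eqref{old surj} suggest.

For smooth projective varieties of any dimension, it was conjectured in
\cite[Conj.~5.5]{GTZ} that injectivity or surjectivity implies exceptionality
once $q$ exceeds a constant depending only on $n$, the dimension, and the
$\ell$-adic Betti numbers of $X$.  Both halves of this conjecture are false.

\begin{thmintro}\label{surf}
For every odd prime power $q\ge5$ there are finite morphisms $X^+\to Y$ and
$X^-\to Y$ of degree $2$ between smooth, projective, geometrically irreducible
surfaces over\/ $\Fq$, such that $X^+$ and $X^-$ have Betti numbers
$1,0,14,0,1$, and
\begin{enumerate}
\item $X^+(\Fq)\to Y(\Fq)$ is surjective but not injective;
\item $X^-(\Fq)\to Y(\Fq)$ is injective but not surjective.
\end{enumerate}
\end{thmintro}

If the Betti numbers are replaced by the degree of the graph of $f$, then a
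polynomial bound holds in every dimension (Proposition~\ref{degree}).

The proof of Theorem~\ref{main} is short, and makes no use of the Galois
closure.  Since $X$ and $Y$ have nearly the same number of rational points, a
surjection can identify only a few pairs of points; but a nondiagonal component
of $\xyx$ defined over $\Fq$ supplies about $q$ such pairs.  For
Theorem~\ref{solv} we replace this component by a curve of much smaller genus,
which comes from the linear part of an affine permutation group.  For
Theorem~\ref{sharp} we construct curves which have almost no rational points,
have genus of order $\sqrt q$, and carry an action of a large Frobenius group.

The use of $\xyx$ in this subject goes back to Davenport and Lewis \cite{DL}.
The way we pass from pairs of points to omitted values resembles the proof by
Cameron and Cohen \cite{CC} that at least $1/n$ of the elements of a transitive
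group of degree $n>1$ have no fixed point.  For polynomials, explicit bounds on
the number of omitted values were given by von zur Gathen \cite{Ga} and Wan
\cite{Wan}.  Guralnick and Wan \cite{GW} obtained asymptotic results for general
covers by means of Galois theory.  In higher dimensions, Achter \cite{Ac}
treated tame covers, with a constant depending on $n$ and on the shape of the
equations of $X$.  He deduced the conjecture above for tame covers in which $X$
is a surface of general type that lifts modulo $p^2$.  The surfaces in
Theorem~\ref{surf} are elliptic.

Theorems \ref{main}, \ref{solv} and \ref{sharp} are proved in Sections
\ref{collisions}, \ref{solvability} and \ref{sharpness}, respectively.
Section~\ref{further} treats higher dimensions, and ends with the cases in
which we have not determined the optimal bound.

As for conventions, curves are projective and geometrically integral, and they
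are smooth unless they arise as components of a fiber product.  A curve given
by affine equations is understood to be the smooth projective model.  A cover
of curves is a finite separable morphism, and its monodromy group is the Galois
group of the Galois closure of $\Fq(X)/\Fq(Y)$.  We assume throughout that
$n\ge2$, the case $n=1$ being trivial.


\section{Collisions}\label{collisions}

In this section $f\colon X\lra Y$ is a cover of curves over $\Fq$, and
$\gamma=g_X-g_Y\ge0$.  We use two forms of the Weil bound.  A possibly singular
curve $C$ over $\Fq$, of arithmetic genus $p_a(C)$, satisfies
\begin{equation}\label{weil}
\#C(\Fq)\ge q+1-2p_a(C)\sqrt q
\end{equation}
(see \cite{AP} or \cite[Prop.~2.4]{GTZ}).  Also, the Jacobian of $Y$ is an
isogeny factor of that of $X$, so the Frobenius eigenvalues of $Y$ occur among
those of $X$, and
\begin{equation}\label{relative}
|\#X(\Fq)-\#Y(\Fq)|\le2\gamma\sqrt q.
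\end{equation}

Let $\Delta$ be the diagonal of $X\times X$.  If $C\ne\Delta$ is a geometric
component of $\xyx$, then the two projections $C\to X$ agree after composition
with $f$, so they have the same degree $d$.  Note that $1\le d\le n-1$.

\begin{prop}\label{adj}
With this notation, $2p_a(C)+C.\Delta\le 2+d(2n-4+4\gamma)$.
\end{prop}

\begin{proof}
We work on $X\times X$ over $\overline{\F}_q$.  The divisor $Z=\xyx$ is the
pullback under $f\times f$ of the diagonal $\Delta_Y$ of $Y\times Y$, and it is
reduced because $f$ is separable.  The projection formula gives
\[
C.Z=nd\,(\Delta_Y.\Delta_Y)=nd(2-2g_Y).
\]
Since $Z-C-\Delta$ is effective and does not contain $C$, it follows that
$C.C+C.\Delta\le nd(2-2g_Y)$.  The canonical class $K$ satisfies
$C.K=2d(2g_X-2)$.  By adjunction,
\[
2p_a(C)-2+C.\Delta\le d\,(2n-4+4g_X-2ng_Y),
\]
and $2ng_Y\ge4g_Y$.
\end{proof}

\begin{lem}\label{pairs}
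Let $\phi$ be a function on a finite set $S$, and let $\cR$ be a set of ordered
pairs $(s,s')$ with $s\ne s'$ and $\phi(s)=\phi(s')$.  If each $s\in S$ is the
first entry of at most $d$ pairs in $\cR$, then
\[
\#\cR\le(d+1)\bigl(\#S-\#\phi(S)\bigr).
\]
\end{lem}

\begin{proof}
A fiber of size $N\ge1$ accounts for at most $N\min(d,N-1)$ pairs, and this
number is at most $(d+1)(N-1)$.  Now sum over the nonempty fibers.
\end{proof}

We can now prove a quantitative form of Theorem~\ref{main}.

\begin{thm}\label{values}
Suppose that $f$ is not exceptional, and put $\cV=f(X(\Fq))$.  Then
\begin{align*}
\#X(\Fq)-\#\cV&>\frac qn-(2n+4\gamma)\sqrt q,\\
\#Y(\Fq)-\#\cV&>\frac qn-(2n+6\gamma)\sqrt q.
\end{align*}
\end{thm}

\begin{proof}
Let $C\ne\Delta$ be a geometric component of $\xyx$ defined over $\Fq$, and let
$\cR$ be the set of rational points of $C$ not on $\Delta$.  At most $C.\Delta$
points of $C$ lie on $\Delta$, so \eqref{weil} and Proposition~\ref{adj} give
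\[
\#\cR\ge q+1-\bigl(2p_a(C)+C.\Delta\bigr)\sqrt q
>q-(d+1)(2n+4\gamma)\sqrt q.
\]
Each point of $X$ lies under at most $d$ points of $C$.  Hence
$\#\cR\le(d+1)(\#X(\Fq)-\#\cV)$, by Lemma~\ref{pairs}.  As $d+1\le n$, we obtain
the first inequality.  The second follows from the first and \eqref{relative}.
\end{proof}

If $\sqrt q\ge2n^2+6n\gamma$, then both right sides are nonnegative, so a
non-exceptional cover is neither injective nor surjective on rational points.
Together with Lenstra's theorem, this proves Theorem~\ref{main}.


\section{Solvability}\label{solvability}

Let $f\colon X\lra Y$ again be a cover of curves.  Let $\Omega$ be the Galois
closure of $\Fq(X)/\Fq(Y)$, let $A$ be its Galois group, and let $G$ be the
normal subgroup acting trivially on the constants of $\Omega$.  Both groups act
faithfully and transitively on the set $\cS$ of the $n$ embeddings of $\Fq(X)$
in $\Omega$ over $\Fq(Y)$.  The cover is exceptional precisely when the diagonal
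is the only common orbit of $A$ and $G$ on $\cS\times\cS$
\cite[Lemma~4.1]{GTZ}.

Any finite $A$-set $\cT$ on which $G$ is transitive corresponds to a cover of
curves $W\to Y$ over $\Fq$, of degree $\#\cT$.  For $y\in Y(\Fq)$, write $N_W(y)$
for the number of rational points of $W$ over $y$.  If $y$ is not a branch point
of $f$, then $N_W(y)$ is the number of points of $\cT$ fixed by a Frobenius
element at $y$.  By Hilbert's formula, the ramification divisor of $W\to Y$ has
degree
\begin{equation}\label{hilbert}
B(\cT)=\sum_{y\in Y(\overline{\F}_q)}\ \sum_{i\ge0}
\frac{\#\cT-\#(G_i(y)\backslash\cT)}{[G_0(y):G_i(y)]},
\end{equation}
where the $G_i(y)$ are the ramification groups, in the lower numbering, at a
point over $y$.  We use \eqref{hilbert} to define $B(\cT)$ for every finite
$A$-set.  It is nonnegative, and additive on disjoint unions.

\begin{prop}\label{linear}
Suppose that $A$ is solvable and primitive on $\cS$, and that $f$ is not
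exceptional.  Then there is a cover of curves $W\to Y$ over\/ $\Fq$, of degree
$d\le n-1$, such that
\begin{enumerate}
\item $g_W\le g_X+n-1$;
\item if $y\in Y(\Fq)$ is not a branch point of $f$, then either $N_X(y)=0$ or
$N_X(y)\ge N_W(y)+1$.
\end{enumerate}
Moreover, the number $b$ of branch points of $f$ satisfies $bn\le8(g_X+n-1)$.
\end{prop}

\begin{proof}
A solvable primitive group has a regular elementary abelian normal subgroup.
We may therefore identify $\cS$ with a vector space over a prime field, on which
$A$ acts by affine maps.  Let $V$ denote the same vector space, with each
$a\in A$ acting through its linear part.  The fixed points of $a$ in the two
actions are related as follows:
\begin{equation}\label{coset}
\cS^a\text{ is either empty or a coset of the subspace }V^a.
\end{equation}

Choose a nondiagonal common orbit of $A$ and $G$ on $\cS\times\cS$.  Its image
under the equivariant map $(s,s')\mapsto s-s'$ is a common orbit
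$\cO\subseteq V\setminus\{0\}$.  Let $W\to Y$ be the corresponding cover, of
degree $d=\#\cO\le n-1$.  Since $V^a$ contains $0$ as well as $\cO^a$, assertion
(2) follows from \eqref{coset}.

By \eqref{coset} and Burnside's lemma, every subgroup of $A$ has at least as many
orbits on $V$ as on $\cS$.  Hence $B(\cO)\le B(V)\le B(\cS)$.  By
Riemann--Hurwitz, this says that
\[
2g_W-2-d(2g_Y-2)\le 2g_X-2-n(2g_Y-2).
\]
Thus $g_W\le g_X+(n-d)(1-g_Y)$, which implies (1).

Finally, \eqref{coset} shows that a nonidentity element of $A$ fixes at most
$n/2$ points of $\cS$.  So a nontrivial subgroup has at most $3n/4$ orbits, and
each branch point contributes at least $n/4$ to $B(\cS)$.  Since
$B(\cS)\le2g_X+2n-2$, the last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{solv}]
First suppose that $A$ is primitive, and assume that $f$ is not exceptional.
Take $W$ as in Proposition~\ref{linear}.  If $f$ is surjective on rational
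points, then $N_X(y)-1$ is always nonnegative, and it is at least $N_W(y)$ away
from the branch points.  Therefore
\[
\#W(\Fq)-bd\le\#X(\Fq)-\#Y(\Fq)\le2g_X\sqrt q.
\]
If $f$ is injective on rational points, then every non-branch point $y$ with
$N_W(y)>0$ has $N_X(y)=0$.  Therefore
\[
\#W(\Fq)-bd\le d\bigl(\#Y(\Fq)-\#X(\Fq)\bigr)\le2(n-1)g_X\sqrt q.
\]
Put $M=4g_X+2n-2$ in the surjective case, and $M=2ng_X+2n-2$ in the injective
case.  We have $\#W(\Fq)>q-2(g_X+n-1)\sqrt q$ and $bd\le8(g_X+n-1)\le4M$.  So in
both cases $q<M\sqrt q+4M$, which contradicts the hypothesis $\sqrt q\ge M+4$.

We treat the general case by induction on $n$.  If $A$ is imprimitive, then $f$
factors over $\Fq$ as $X\xrightarrow{f_1}X'\xrightarrow{f_2}Y$, where both maps
have degree less than $n$ and solvable monodromy group, and $g_{X'}\le g_X$.
If $f$ is surjective on rational points, then so is $f_2$.  Thus $f_2$ is
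exceptional, hence bijective on rational points, and so $f_1$ is surjective on
rational points and is exceptional too.  If $f$ is injective on rational points,
the same reasoning applies, starting with $f_1$.

Now let $C$ be a geometric component of $\xyx$ defined over $\Fq$.  Its image in
$X'\times_YX'$ is a geometric component defined over $\Fq$, so is the diagonal.
Then $C$ is a component of $X\times_{X'}X$, and therefore $C=\Delta$.
\end{proof}


\section{Sharpness}\label{sharpness}

In a Frobenius group, only the identity fixes two points.  So if a cover has such
a group as its monodromy group, and no rational point splits completely, then the
cover is injective on rational points away from the branch locus.  We use this
principle to prove Theorem~\ref{sharp}.  Throughout the proof, $r=n^{2m}$ and
$q=r^2$.

We begin with characteristic $2$.  Let $n\ge4$ be a power of $2$, and put
\[
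L(x)=x+x^{n^2}+x^{n^4}+\dots+x^{n^{2m-2}}.
\]
Fix $c\in\Fq$ with $\Tr_{\Fq/\F_2}(c)=1$, and consider the equations
\begin{equation}\label{omega}
y^n+y=xL(x)^n,\qquad z^2+z=L(x)^{n-1}+c.
\end{equation}
For $m=1$ the first equation defines the Hermitian curve, and the next lemma
comes from the well-known fact that this curve has the same points over
$\F_{n^4}$ as over $\F_{n^2}$.

\begin{lem}\label{pointless}
The system \eqref{omega} has no solution in $\Fq^3$.
\end{lem}

\begin{proof}
For $x\in\Fq$ and $i\in\mathbb Z/4m\mathbb Z$, write $x_i=x^{n^i}$.  Each unordered
pair of residues of opposite parity can be written in exactly one way as
$\{i,i+j\}$ with $j\in\{1,3,\dots,2m-1\}$.  Hence
\[
\Tr_{\Fq/\F_n}\bigl(xL(x)^n\bigr)
=\Bigl(\sum_{i\text{ even}}x_i\Bigr)\Bigl(\sum_{i\text{ odd}}x_i\Bigr)
=\bigl(L(x)+L(x)^r\bigr)^{n+1}.
\]
If $(x,y,z)$ is a solution, then this trace vanishes, so $L(x)\in\F_r$.  Elements
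of $\F_r$ have trace zero from $\Fq$ to $\F_2$.  Thus $L(x)^{n-1}+c$ has trace $1$,
whereas $z^2+z$ has trace $0$.
\end{proof}

\begin{lem}\label{genus}
The equations \eqref{omega} define an extension $\Omega=\Fq(x,y,z)$ of\/ $\Fq(x)$
of degree $2n$, which is totally ramified over $x=\infty$ and unramified
elsewhere.  Its genus is given by
\[
2g_\Omega=2(n-1)n^{2m-1}+(n-2)n^{2m-2},
\]
and the subfield $\Fq(x,z)$ has genus $(n-2)n^{2m-2}/2$.
\end{lem}

\begin{proof}
The extension is Galois, with group contained in $\F_n\times\F_2$, and is
unramified over the affine line.  For each nonzero pair
$(\alpha,\epsilon)\in\F_n\times\F_2$, the element
$w=\epsilon z+\sum_{1\le 2^i<n}(\alpha y)^{2^i}$ satisfies
\begin{equation}\label{AS}
w^2+w=\alpha xL(x)^n+\epsilon\bigl(L(x)^{n-1}+c\bigr).
\end{equation}
Recall that if the right side can be brought to odd degree $D$ by adding a
polynomial of the form $P^2+P$, then \eqref{AS} defines a quadratic extension
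which is ramified at infinity and has genus $(D-1)/2$.

For the $2(n-1)$ pairs with $\alpha\ne0$, the right side already has odd degree
$n^{2m-1}+1$.  Suppose that $\alpha=0$.  The derivative of $L^{n-1}$ is $L^{n-2}$,
so the largest odd exponent in $L^{n-1}$ is $(n-2)n^{2m-2}+1$.  Replacing the
nonconstant terms of even degree by their square roots produces terms of degree
at most $(n-1)n^{2m-2}/2$, which is smaller.  So here $D=(n-2)n^{2m-2}+1$.

By Artin--Schreier theory, $\Omega/\Fq(x)$ therefore has degree $2n$.  All its
quadratic subextensions ramify at infinity, so it is totally ramified there; in
particular $\Fq$ is the full constant field.  The genus of an elementary abelian
$2$-extension of $\Fq(x)$ is the sum of the genera of its quadratic subextensions
\cite{GS}, and this gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}(1)]
The substitutions
\[
(x,y,z)\longmapsto(ax,\ a^2y+b,\ z)\qquad(a\in\F_n^*,\ b\in\F_n)
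\]
form a group $G\cong\AGL_1(n)$ of automorphisms of $\Omega$.  Let $H$ be the
subgroup with $b=0$, and let $f\colon X\lra Y$ be the cover corresponding to
$\Omega^H/\Omega^G$.  It has degree $n$ and solvable monodromy group.

Each nonidentity element of $H$ fixes exactly three geometric points of the curve
with function field $\Omega$: the point at infinity, and the two points with
$x=y=0$.  As $H$ has odd order, Riemann--Hurwitz gives
\[
2g_\Omega-2=(n-1)(2g_X-2)+3(n-2).
\]
Lemma~\ref{genus} now yields the stated value of $g_X$.  In particular
$ng_X<r(1+\frac1{2n})$, whence $r>(n-\frac12)g_X$.

Write $L(x)=x\lambda(x^{n-1})$ with $\lambda$ a polynomial, and put $t=x^{n-1}$
and $u=y/x^2$.  Then \eqref{omega} becomes
\begin{equation}\label{model}
t^2u^n+u=t\lambda(t)^n,\qquad z^2+z=t\lambda(t)^{n-1}+c.
\end{equation}
Comparing degrees, we see that $\Fq(Y)=\Fq(t,z)$ and $\Fq(X)=\Fq(t,z,u)$.  There
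is only one point of $X$ over $t=\infty$, and there is no rational point of $Y$
over $t=0$.  Over the remaining values of $t$ the equations \eqref{model} define a
finite \'etale cover, so the points of $X$ there are just the solutions $(t,z,u)$.

Suppose that $(t,z,u)$ and $(t,z,u')$ are distinct rational points with $t\ne0$.
Then $t^2(u+u')^{n-1}=1$.  The element $x\in\Fq$ with $x^2=1/(u+u')$ thus satisfies
$x^{n-1}=t$, and $(x,x^2u,z)$ solves \eqref{omega}.  This contradicts
Lemma~\ref{pointless}, so $f$ is injective on rational points.

The field $\Fq(x,z)$ has genus less than $r/2$, so by \eqref{weil} it has a rational
place other than the one at infinity.  Hence the second equation in \eqref{omega}
has a solution $(x,z)\in\Fq^2$, necessarily with $x\ne0$.  If the point
$(x^{n-1},z)$ of $Y$ had a rational preimage $(x^{n-1},z,u)$, then $(x,x^2u,z)$
would again solve \eqref{omega}.  So $f$ is not surjective on rational points.
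\end{proof}

In odd characteristic we pull back the polynomial $u(u^e-1)^d$, where $de=n-1$.
The case $e=1$ of this polynomial was used by Cusick and M\"uller \cite{CuM} to
show that Wan's bound on value sets is attained.

\begin{proof}[Proof of Theorem~\ref{sharp}(2)]
Write $n-1=de$, so that $e$ is even, and put
\[
\phi(u)=u(u^e-1)^d,\qquad h(t)=\sum_{i=0}^{2m-1}t^{(n^i-1)/d}.
\]
Then $h$ is monic of even degree, $h(0)=1$, and
\begin{equation}\label{identities}
\phi(x^d)=(x^n-x)^d,\qquad h\bigl((x^n-x)^d\bigr)=\frac{x^r-x}{x^n-x}.
\end{equation}
Fix a nonsquare $c\in\Fq$.  Let $Y$ be the curve $y^2=c\,h(cz^2)$, and let $X$ be
obtained from $Y$ by adjoining a root $u$ of $\phi(u)=cz^2$.

Since $d$ is odd, the curve $E\colon cz^2=\phi(u)$ is a double cover of the
$u$-line branched at infinity and at the $e+1$ roots of $u(u^e-1)$.  So $E$ has
genus $e/2$.  By \eqref{identities}, the polynomial $h(\phi(u))$ is squarefree of
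degree $(r-n)/d$ and is prime to $\phi(u)$.  As a function on $E$ it thus has
$2(r-n)/d$ simple zeros and a single pole, of even order.  It follows that $X$ is a
geometrically irreducible double cover of $E$, and that
\[
g_X=e-1+\frac{r-n}d=\frac{r-1}d-1,
\]
as required.  The function $z$ has degree $2n$ on $X$, so $f\colon X\lra Y$ has
degree $n$.

If $w^d=t\ne0$, then the $n$ roots $x$ of $x^n-x=w$ have distinct $d$-th powers,
since multiplying $x$ by $\zeta\in\F_n$ multiplies $x^n-x$ by $\zeta$.  By
\eqref{identities}, these powers are the roots of $\phi(u)=t$.  For transcendental
$t$ this shows that the monodromy group is solvable.

The curve $Y$ has no rational points over $z=0$ or $z=\infty$, since the constant
and leading coefficients of $c\,h(cz^2)$ are nonsquares.  Let $(z,y)\in Y(\Fq)$ and
put $t=cz^2$.  As $\phi(u)-t$ is separable, the rational points of $X$ over $(z,y)$
correspond to its roots in $\Fq$.  We claim that
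\begin{equation}\label{claim}
t\ne(x^n-x)^d\quad\text{for all }x\in\Fq.
\end{equation}
If equality held, then $x^n-x$ would be a nonsquare in $\Fq$, so $x\notin\F_r$.
Then $\theta=x^r-x$ would satisfy $\theta^{r-1}=-1$.  Since $r\equiv1\pmod4$, we
would have $\theta^{(q-1)/2}=(-1)^{(r+1)/2}=-1$.  Thus $h(t)=\theta/(x^n-x)$ would
be a nonzero square, contradicting $y^2=c\,h(t)$.  This proves the claim.

Now choose $w\in\overline{\F}_q$ with $w^d=t$, and put $\zeta=w^{q-1}$.  Suppose
that $x^n-x=w$ and $x^d\in\Fq$.  Then $x^{q-1}$ is a $d$-th root of unity, hence
lies in $\F_n$, and raising $x^n-x=w$ to the $q$-th power shows that
$x^q=\zeta x$.  By \eqref{claim}, we must have $\zeta\ne1$.  If there were two such
roots $x$, then their difference $\beta\in\F_n^*$ would satisfy
$\beta=\beta^q=\zeta\beta$, which is absurd.  So $f$ is injective on rational
points.

The same argument shows that $(z,y)$ has no rational preimage if $t$ is a $d$-th
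power in $\Fq$.  To find such a point, consider the curve $y^2=c\,h(c^ds^{2d})$.
Its right side is squarefree, because $w\,h(w^d)$ is a separable additive polynomial
in $w$.  So its genus is $r/n-2<r/2$, and it has a rational point $(s,y)$ by
\eqref{weil}.  As before $s\ne0,\infty$.  Taking $z=c^{(d-1)/2}s^d$ gives a rational
point of $Y$ with $t=(cs^2)^d$.  Hence $f$ is not surjective on rational points.
\end{proof}

For comparison with Theorem~\ref{solv}(2), we record an example based on a
familiar maximal curve.

\begin{eg}\label{surj eg}
Let $r$ be any odd prime power, let $q=r^2$, and let $X$ be the curve $y^2=x^r+x$.
Then $\sqrt q=2g_X+1$.  For $x\in\Fq$, the element $x^r+x$ lies in $\F_r$, and so is
a square in $\Fq$.  Hence, if $k$ is prime to $q(q-1)$, the function $x^k$ defines a
solvable cover $X\to\bP^1$ of degree $2k$ which is surjective but not injective on
rational points.\qed
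\end{eg}


\section{Surfaces and Further Directions}\label{further}

A double cover is bijective over its branch locus, so one can control its behavior
on rational points by making it ramify over nearly all of them, as in
\cite[Example~5.1]{GTZ}.  For curves this forces the genus to grow with $q$.  On an
elliptic surface, however, one can introduce any number of double fibers without
changing the Betti numbers, as is familiar from logarithmic transformations and
Dolgachev surfaces.  We combine these two ideas.  For the standard facts on
elliptic surfaces used below, see \cite{SS}.

\begin{proof}[Proof of Theorem~\ref{surf}]
Choose distinct nonsquares $a,b\in\Fq$, and let $\pi\colon Y\lra\bP^1$ be the
minimal elliptic surface with Weierstrass equation
\[
y^2=x(x-t^2+a)(x-t^2+b).
\]
It is geometrically a rational elliptic surface, so its Betti numbers are
$1,0,10,0,1$.  The singular fibers over finite $t$ lie over the four roots of
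$(t^2-a)(t^2-b)$, and have type $I_2$.  Over each of these roots, the Weierstrass
surface has an ordinary double point at $x=y=0$, and $x$ vanishes to order one along
the exceptional curve.  In the coordinates $s=1/t$, $\xi=s^2x$, $\eta=s^3y$, the
equation reads
\[
\eta^2=\xi(\xi-1+as^2)(\xi-1+bs^2).
\]
The fiber $Y_\infty$ has type $I_4$, and three of its components contract to the
point $(s,\xi,\eta)=(0,1,0)$.

Let $h(t)$ be the product of $t^q-t$ with a monic irreducible cubic.  For
$c\in\Fq^*$, let $f\colon X_c\lra Y$ be the normalization of $Y$ in the extension
generated by $\sqrt{c\,h(t)\,x}$.  We take $X^+=X_1$ and $X^-=X_a$.

On the generic fiber, $x$ has divisor $2(T-O)$, where $T=(0,0)$ and $O$ is the
origin.  Since $h$ is monic of even degree, $h(t)x$ is a square times
$\tilde h(s)\xi$, where $\tilde h$ is a polynomial with $\tilde h(0)=1$.  It follows
that the branch locus $D$ of $f$ consists of the smooth fibers over the roots of
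$h$, together with the four exceptional curves mentioned above.  These curves are
smooth and disjoint.  Hence $X_c$ is smooth, projective and geometrically
irreducible.

Every rational point of $Y$ outside $Y_\infty$ lies on $D$, so has exactly one
rational preimage.  We claim that each $P\in Y_\infty(\Fq)$ splits in $X_1$.  If $P$
lies over $(0,1,0)$, this is because $\tilde h\xi$ takes the value $1$ at $P$.
Otherwise $P$ lies on the smooth locus of the cubic $\eta^2=\xi(\xi-1)^2$.  On this
smooth curve the cover is \'etale, and it is split because
$\xi=(\eta/(\xi-1))^2$.  This proves the claim.  Consequently no point of
$Y_\infty(\Fq)$ has a rational preimage in the quadratic twist $X_a$.  The zero
section shows that $Y_\infty(\Fq)$ is nonempty, so (1) and (2) hold.

It remains to compute the Betti numbers, for which we pass to $\overline{\F}_q$.
Write $f_*\Ql=\Ql\oplus\cL$, where $\cL$ vanishes on $D$ and is lisse of rank one
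elsewhere.  By proper base change, the stalk of $R^i\pi_*\cL$ at $t$ is
$H^i(Y_t,\cL)$.  There are four kinds of fibers.
\begin{itemize}
\item If $h(t)=0$, then $\cL$ is zero on $Y_t$.
\item On any other smooth fiber, $\cL$ is a nontrivial local system of rank one,
since $T-O$ is not principal.  So $H^0$ and $H^2$ vanish.  The Euler characteristic
is zero, and hence $H^1$ vanishes too.
\item On a fiber of type $I_2$, the complement of $D$ is the smooth locus of a cubic
$y^2=x^2(x-\alpha)$ with $\alpha\ne0$.  This is a copy of $\mathbb G_m$, and
$x=(y/x)^2+\alpha$ has a simple zero at each puncture.  So $\cL$ restricts to the
quadratic Kummer sheaf on $\mathbb G_m$, whose compactly supported cohomology is
zero.
\item The general fiber of $X_c\to\bP^1$ is connected, so every fiber is.  Thus the
fiber at infinity is a connected \'etale double cover of a cycle of four rational
curves, and so is a cycle of eight.  Hence $H^i(Y_\infty,\cL)$ has dimension $4$ for
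$i=2$, and is zero otherwise.
\end{itemize}
By the Leray spectral sequence, $H^*(Y,\cL)$ is four-dimensional and is concentrated
in degree $2$.  So $X_c$ has Betti numbers $1,0,14,0,1$.
\end{proof}

Taking products with projective spaces gives counterexamples to
\cite[Conj.~5.5]{GTZ} in every dimension greater than one.

The method of Section~\ref{collisions} does extend to higher dimensions if we
measure $f$ by degrees.  We use the following estimate of Cafure and Matera
\cite[Thm.~7.1]{CaM}.  If $V$ is a geometrically irreducible affine variety over
$\Fq$, of dimension $k\ge1$ and degree at most $\delta$, and if
$q>2(k+1)\delta^2$, then
\begin{equation}\label{CM}
|\#V(\Fq)-q^k|\le\delta^2q^{k-1/2}+5\delta^{13/3}q^{k-1}.
\end{equation}
We state our result for affine varieties.  It applies to any cover after
restriction over an affine open subset of $Y$.

\begin{prop}\label{degree}
Let $f\colon X\lra Y$ be a finite, generically \'etale morphism between normal,
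geometrically irreducible closed subvarieties of affine spaces over\/ $\Fq$, of
dimension $k\ge1$.  Let $\delta$ be the degree of the graph of $f$.  If
\[
q>\max\bigl(25\delta^9,\ 2(k+1)\delta^4\bigr)
\]
and $f$ is injective or surjective on rational points, then $f$ is exceptional.
\end{prop}

\begin{proof}
Replacing $X$ by the graph, we may assume that $f$ is a linear projection.  Then
$\deg Y\le\delta$ and $2\le n\le\delta$.  Since $Y$ is normal, each fiber of $f$ has
at most $n$ points, and each component of $\xyx$ has dimension $k$.  Suppose that a
geometric component $C\ne\Delta$ is defined over $\Fq$.  By B\'ezout's inequality,
$\deg C\le\delta^2$, and the degrees of the components of $C\cap\Delta$ sum to at
most $\delta^2$.  So $C\cap\Delta$ has at most $\delta^2q^{k-1}$ rational points.
Under either hypothesis on $f$, Lemma~\ref{pairs} gives
\[
\#C(\Fq)\le\delta^2q^{k-1}+\delta\,|\#X(\Fq)-\#Y(\Fq)|.
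\]
Applying \eqref{CM} to $C$, $X$ and $Y$, and dividing by $q^k$, we find that
\[
1\le\frac{\delta^4+2\delta^3}{\sqrt q}
+\frac{5\delta^{26/3}+10\delta^{16/3}+\delta^2}{q}
<\frac{2}{5\sqrt2}+\frac{16}{25}<1,
\]
a contradiction.
\end{proof}

We return to curves to say what remains open.  The covers in Theorem~\ref{sharp}
are injective, and they satisfy $g_X\ge n$.  They therefore do not show that
Theorem~\ref{main} has the optimal order when $g_X$ is much smaller than $n$, a
range which includes permutation rational functions.  Nor do they settle the
optimal order for surjective covers alone; for $g_X\ge n$ we have determined this
order only when the monodromy group is solvable.

\begin{qn}
Is there a constant $c>0$ for which there exist non-exceptional covers of
arbitrarily large degree $n$ that are surjective on rational points and satisfy
$\sqrt q>c\,n(n+g_X)$?
\end{qn}

By Theorem~\ref{solv}, such covers would have nonsolvable monodromy groups once
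$n$ is large.


\begin{thebibliography}{CuM}

\bibitem[Ac]{Ac}
J. D. Achter, \textit{Exceptional covers of surfaces}, arXiv:0707.2612.

\bibitem[AP]{AP}
Y. Aubry and M. Perret, \textit{A Weil theorem for singular curves},
in: Arithmetic, Geometry and Coding Theory (Luminy, 1993), de Gruyter, Berlin
(1996), 1--7.

\bibitem[CaM]{CaM}
A. Cafure and G. Matera, \textit{Improved explicit estimates on the number of
solutions of equations over a finite field}, Finite Fields Appl. \textbf{12}
(2006), 155--185.

\bibitem[CC]{CC}
P. J. Cameron and A. M. Cohen, \textit{On the number of fixed point free elements
in a permutation group}, Discrete Math. \textbf{106/107} (1992), 135--138.

\bibitem[CuM]{CuM}
T. W. Cusick and P. M\"uller, \textit{Wan's bound for value sets of polynomials},
in: Finite Fields and Applications (Glasgow, 1995), Cambridge Univ. Press,
Cambridge (1996), 69--72.

\bibitem[DL]{DL}
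H. Davenport and D. J. Lewis, \textit{Notes on congruences. I},
Quart. J. Math. Oxford \textbf{14} (1963), 51--60.

\bibitem[GS]{GS}
A. Garcia and H. Stichtenoth, \textit{Elementary abelian $p$-extensions of
algebraic function fields}, Manuscripta Math. \textbf{72} (1991), 67--79.

\bibitem[Ga]{Ga}
J. von zur Gathen, \textit{Values of polynomials over finite fields},
Bull. Austral. Math. Soc. \textbf{43} (1991), 141--146.

\bibitem[GTZ]{GTZ}
R. M. Guralnick, T. J. Tucker and M. E. Zieve, \textit{Exceptional covers and
bijections on rational points}, Int. Math. Res. Not. IMRN (2007), Art. ID rnm004;
arXiv:math/0511276.

\bibitem[GW]{GW}
R. Guralnick and D. Wan, \textit{Bounds for fixed point free elements in a
transitive group and applications to curves over finite fields},
Israel J. Math. \textbf{101} (1997), 255--287.

\bibitem[SS]{SS}
M. Sch\"utt and T. Shioda, \textit{Elliptic surfaces}, in: Algebraic Geometry in
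East Asia (Seoul, 2008), Adv. Stud. Pure Math. \textbf{60} (2010), 51--160.

\bibitem[Wa]{Wan}
D. Wan, \textit{A $p$-adic lifting lemma and its applications to permutation
polynomials}, in: Finite Fields, Coding Theory, and Advances in Communications and
Computing, Dekker, New York (1993), 209--216.

\end{thebibliography}
\end{document}
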